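# Selection of the dominant accretion channel of excited scalarized black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Einstein-Maxwell-scalar theory with a complex field indicate that an excited scalarized black hole decays mostly along one path in field space, and that its final masses fill a band. We derive the dominant channel from the field equations, with full backreaction. A black hole with $n$ nodes has exactly $n$ unstable amplitude modes and $n$ unstable Goldstone modes in spherical symmetry. For coupling $\alpha\ge 80n(n+1)$ and any strength of the hair, the leading Goldstone rate $\lambda_2$ exceeds the leading amplitude rate $\lambda_1$. As the size $p$ of a generic perturbation tends to zero, the nonlinear evolution converges to one universal solution or its mirror image, except for initial phases in two windows of width of order $p^{\lambda_2/\lambda_1-1}$. If the evolutions settle on a common static branch, the final mass concentrates on a single value, and the rest of the band comes from these windows.

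## I. Introduction

Gravitational-wave detections [1] and horizon-scale images [2] have made the existence of black hole hair an observational question. One way to evade the no-hair theorems is spontaneous scalarization, first found for neutron stars [3] and later for black holes in scalar-Gauss-Bonnet gravity [4]. The Einstein-Maxwell-scalar (EMS) model [5] realizes it without higher-curvature terms, through a tachyonic instability of the Reissner-Nordström (RN) solution.

Besides a nodeless branch, the EMS model has excited branches on which the scalar has $n\ge1$ nodes. Myung and Zou found numerically that the first two are unstable [6]. The decay of unstable hairy black holes has since been studied in several models by simulations and perturbative expansions [7–10]. The growth rate of the RN instability near its onset has recently been derived analytically [11].

When the scalar is complex, the hair breaks a global $U(1)$ symmetry [12]. Garcia-Saenz, Guo, Wang and Wang [13] evolved two one-node EMS black holes of this kind, at coupling $\alpha=160$, under perturbations of amplitude $p=10^{-6}$ and variable phase $\theta_0$. Most phases followed a dominant accretion channel, and the final masses formed a band. They attributed the dominance, qualitatively, to a preference for storing energy in the angular component of the field. To our knowledge the effect has not been derived, and its dependence on the background and on the perturbation has not been determined.

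In this paper we prove that the dominant channel exists for every $n$-node black hole with $\alpha\ge80n(n+1)$. This includes the entire one-node branch at the coupling used in [13]. We count the unstable modes, show that the fastest is a Goldstone mode, and construct the nonlinear solution that it generates. We also find the law by which the other channels are suppressed as $p\to0$. Only the final step, which concerns the energy band, needs an assumption about late times.

## II. Scalarization

The action is
$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-2\partial_\mu\Phi^*\partial^\mu\Phi-e^{\alpha|\Phi|^2}F^{\mu\nu}F_{\mu\nu}\right],\tag{1}
$$
with $\alpha>1/4$. We assume spherical symmetry throughout. Write
$$ds^2=-\sigma^2N\,dt^2+dr^2/N+r^2d\Omega^2,\qquad N=1-2m/r,$$
and set $q=Q^2e^{-\alpha|\Phi|^2}/r^2$, where $Q$ is the electric charge. The static equations are
$$
\sigma'=r|\Phi'|^2\sigma,\qquad (rN\sigma)'=\sigma(1-q),\qquad (r^2N\sigma\Phi')'=-\alpha\sigma q\Phi .\tag{2}
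$$
A scalarized black hole is a solution with $\Phi\not\equiv0$, a regular horizon $r_h$ of surface gravity $\kappa>0$, and $N>0$ outside it. At infinity, $\sigma\to1$, $m\to M$ and $\Phi\to0$. The current $r^2N\sigma\,\mathrm{Im}(\Phi^*\Phi')$ is constant and vanishes at $r_h$, so we may take $\Phi=\phi$ real, with horizon value $\phi_h>0$.

We use the harmonic coordinate of [14], defined by $d\tau=dr/(r^2N\sigma)$. The horizon is at $\tau=-\infty$ and spatial infinity at $\tau=0$. Dots denote $d/d\tau$. Define
$$
\begin{gathered}
e^U=\sigma\sqrt N,\qquad V=\dot U,\qquad \psi=\sqrt\alpha\,\phi,\qquad P=\dot\psi,\\
w=\alpha Q^2e^{2U-\psi^2},\qquad E=\alpha(V^2-1).
\end{gathered}\tag{3}
$$
By (2), both $V^2+(P^2-w)/\alpha$ and $(V+\dot r/r)^2-r^2e^{2U}$ equal the constant $(\kappa r_h^2)^2$. We choose the unit of length so that $\kappa r_h^2=1$. The static system becomes
$$
\dot P=-w\psi,\qquad \alpha\dot V=w=E+P^2,\qquad re^U=1/\sinh|\tau| .\tag{4}
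$$
In particular, $V$ increases from $1$, and $E$ increases from $0$ with $\dot E=2Vw$.

The backreaction is conveniently described by
$$
k=\frac1{\alpha rN\sigma},\qquad \varepsilon=\frac1{\alpha N},\qquad \Theta=\psi-kP,\qquad \Gamma=V+kE .\tag{5}
$$
Since $1/(\alpha k)=\dot r/r=\coth|\tau|-V$ and $\varepsilon=\alpha k^2/\sinh^2\tau$, we have
$$
\dot k=wk^2-\varepsilon,\qquad \dot\varepsilon=2\varepsilon(kP^2-V),\qquad \varepsilon=\alpha^{-1}+2kV+k^2E .\tag{6}
$$
Together with $\dot w=2w(V-\psi P)$, these give
$$
\dot\Theta=(1+\varepsilon)P+kw\Theta,\quad \dot\Gamma=\varepsilon P^2,\quad \Gamma^2=1+\varepsilon E,\quad \frac{d\ln(\varepsilon w)}{d\tau}=-2\Theta P .\tag{7}
$$

For every $\alpha>1/4$, $\phi_h>0$ and $n$, there is exactly one $n$-node black hole, up to scale and the sign of $Q$ (Appendix A). Because $\ddot\psi=-w\psi$, the function $P$ has no zero before the first node. It has exactly one zero between consecutive zeros of $\psi$, counting the zero of $\psi$ at $\tau=0$. These $n$ turning points divide the exterior into $n+1$ intervals, which we call *cells*.

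## III. Growth of scalar clouds

For time-dependent $N$, $\sigma$ and $\Phi$, the scalar equation is
$$
-\frac{r^2}{\sigma}\partial_t\frac{\partial_t\Phi}{N\sigma}+r^2N\Phi''+r(1+N-q)\Phi'=-\alpha q\Phi .\tag{8}
$$
At fixed $M$ and $Q$, the linearized constraints give $\delta m=r^2N\phi'\,\mathrm{Re}\,\delta\Phi$, while $\delta\sigma$ drops out of (8). Amplitude modes $\delta\Phi=\xi_1e^{\lambda t}$ and Goldstone modes $\delta\Phi=i\xi_2e^{\lambda t}$ therefore decouple. They obey
$$
-\ddot\xi_i+\mathcal V_i\xi_i=-\lambda^2r^4\xi_i,\tag{9}
$$
$$
\mathcal V_1=-w+2\Delta,\qquad \mathcal V_2=-w,\qquad \Delta=w\Theta^2-\varepsilon P^2 .\tag{10}
$$
In terms of $r\xi_i$ and the tortoise coordinate $x$, with $dx=r^2d\tau$, these are Schrödinger problems with short-range potentials. The effective potential displayed in [13] corresponds to $\mathcal V_1$. Unstable modes are bound states, and their number is the index of the form $\mathcal E_i[\xi]=\int(\dot\xi^2+\mathcal V_i\xi^2)\,d\tau$.

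The amplitude equation has a useful exact property. Put $F=\sqrt\varepsilon\,P$ and $G=\sqrt\varepsilon\,w\Theta$. Equations (4), (6) and (7) imply
$$
\dot F=-G-\Gamma F,\qquad \dot G=\Gamma G+w(1+\varepsilon-2\Theta^2)F,\qquad \ddot F=(1+\mathcal V_1)F .\tag{11}
$$

**Theorem 1.** *A scalarized black hole with $n\ge1$ nodes has exactly $n$ unstable Goldstone modes and exactly $n$ unstable amplitude modes.*

*Proof.* The function $\psi$ is the horizon-regular solution of the Goldstone equation at $\lambda=0$. By Sturm's oscillation theorem, its $n$ zeros count the bound states.

In the amplitude sector, $F$ vanishes at the turning points and is $O(e^\tau)$ at the horizon. Its restrictions to the first $n$ cells are therefore admissible test functions, and they do not overlap. By (11), each has $\mathcal E_1=-\int F^2d\tau<0$, so the index is at least $n$. Appendix A constructs an injective linear map $\xi\mapsto\hat\xi$ with $\mathcal E_1[\xi]\ge\mathcal E_2[\hat\xi]$, so the index is at most $n$. ∎

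Let $\lambda_1$ and $\lambda_2$ be the largest growth rates in the amplitude and Goldstone sectors.

**Theorem 2.** *If $n\ge1$ and $\alpha\ge80n(n+1)$, then $\lambda_2>\lambda_1$ for every $\phi_h>0$.*

Without backreaction, $\Delta$ would equal $w\psi^2\ge0$ and the result would be immediate. Gravity makes $\Delta$ negative next to every node, which is where the clouds of [13] form, and also near infinity. The potentials are thus not ordered. Appendix B shows that nevertheless $\int\Delta\,\xi_1^2\,d\tau>0$ for the leading amplitude mode. Hence $\mathcal E_2[\xi_1]<\mathcal E_1[\xi_1]$, and the theorem follows from the Rayleigh principle.

## IV. Accretion channels

We follow the nonlinear evolution in horizon-penetrating coordinates,
$$ds^2=-\sigma b\,dv^2+2\sigma\,dv\,dr+r^2d\Omega^2,\qquad b=N\sigma .$$
This is an ingoing version of the formulation in [15]. With $\Psi=r\Phi$, the field equations are the first two equations of (2) together with
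$$
2\partial_v\Psi'+(b\Psi')'=\mathcal U\Psi,\qquad \mathcal U=\frac{\sigma}{r^2}\left[\frac{2m}r-(1+\alpha)q\right].\tag{12}
$$
A subscript $0$ on a field denotes its background value. We hold $\sigma$, $m$ and $\Psi$ at their background values at $r=\infty$, which fixes the total mass and excludes incoming radiation. The Bianchi identity then gives the remaining Einstein equation,
$$
\partial_vN=-\frac{2r}{\sigma}|\partial_v\Phi|^2-2rN\,\mathrm{Re}(\partial_v\Phi^*\,\Phi') .\tag{13}
$$
It shows that a sphere with $N<0$ remains trapped.

We work on $r\ge r_0$, with $r_0$ slightly inside the horizon, where no boundary condition is needed. The unknown is $h=(\Psi-\Psi_0)'$. Fix $0<\mu<\lambda_1/2$, and let $X_j$ be the space with norm $\|h\|_j=\|e^{\mu r}h\|_{H^j(r_0,\infty)}$. The initial data are
$$
\Phi|_{v=0}=\phi+p\,e^{i\theta_0}\chi(r),\qquad p>0,\tag{14}
$$
where $\chi$ is real, $r\chi\to0$ and $(r\chi)'\in X_3$. For Gaussian $\chi$ these are the wave packets of [13], posed here on a null slice at fixed total mass.

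The linearized evolution of $(r\chi)'$ in sector $i$ has the form
$$
\gamma_i\,e^{\lambda_iv}h_i+O(e^{(\lambda_i-\varsigma)v})\quad\text{in }X_1,\qquad 0<\varsigma<\lambda_1 .\tag{15}
$$
Here $h_i$ is the leading mode and $\gamma_i$ is a nonzero continuous linear functional of the profile. We call $\chi$ *generic* if $\gamma_1\gamma_2\ne0$, an open and dense condition. Equation (15) and the next theorem are proved in Appendix C.

**Theorem 3.** *Let the background have $n\ge1$ and $\lambda_2>\lambda_1$, as it does under the hypothesis of Theorem 2. Let $\chi$ be generic, and let $\mathcal C$ be the circle $A^2+B^2=a^2$, with $a>0$ sufficiently small.*

*(a) For each $(A,B)\in\mathcal C$, the nonlinear equations have a solution $H_{A,B}$ on $v\le0$ such that, as $v\to-\infty$,*
$$
\mathrm{Re}\,H_{A,B}=Ae^{\lambda_1v}h_1+o(e^{\lambda_1v}),\qquad \mathrm{Im}\,H_{A,B}=Be^{\lambda_2v}h_2+o(e^{\lambda_2v}).\tag{16}
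$$
*It is independent of $\chi$, is Lipschitz in $(A,B)$ in the $X_2$ norm, and satisfies $H_{A,-B}=H_{A,B}^*$.*

*(b) For small $p$ and any $\theta_0$, let $T$ be the time at which*
$$
(A,B)=\left(p\gamma_1e^{\lambda_1T}\cos\theta_0,\;p\gamma_2e^{\lambda_2T}\sin\theta_0\right)\tag{17}
$$
*reaches $\mathcal C$. The solution with data (14) exists up to $v=T$, and*
$$
\|h(T)-H_{A,B}(0)\|_2\le C\,p^{\varsigma/(4\lambda_2)},\tag{18}
$$
*with $C$ independent of $p$ and $\theta_0$.*

*(c) There is a radius $r_1>r_h$ such that $N(T,r_1)<0$ for all small $p$ and all $\theta_0$.*

The accretion channels thus form a circle. By (16), no two of them are time translates of each other. By (c), the hole gains at least a fixed amount of area however small the perturbation is.

Eliminating $T$ from (17) shows which channel is selected:
$$
\frac{|B|}{|A|^{1+\nu}}=\frac{|\gamma_2|}{|\gamma_1|^{1+\nu}}\,\frac{|\sin\theta_0|}{p^{\nu}\,|\cos\theta_0|^{1+\nu}},\qquad \nu=\frac{\lambda_2}{\lambda_1}-1>0 .\tag{19}
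$$
For every fixed $\theta_0\ne0,\pi$, the right side diverges as $p\to0$. The time-shifted evolution therefore converges to $H_{0,a}$ or to its mirror image $H_{0,-a}$. This pair is the dominant channel. By continuous dependence on the data, the convergence continues into the strongly nonlinear stage, on every bounded interval of $v-T$ on which the limit exists.

The phases that stay outside a fixed small neighborhood of $(0,\pm a)$ form two windows, around $0$ and $\pi$. By (19), their widths are asymptotically proportional to $p^\nu$. As $p\to0$, the channel within each window depends only on $p^{-\nu}\sin\theta_0$. The two potentials in (10) coincide as $\phi_h\to0$, so the selection weakens there, in line with the trend reported in [13].

## V. Energy loss

For a solution that exists for all $v$, let $r_f$ be the supremum of the radii of its trapped spheres. Let $M_f$ be its final Bondi mass, that is, the infimum over escaping outgoing rays of the limit of $m$ along the ray.

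In this section we **assume** that the solutions in Theorem 3, including the $H_{A,B}$, exist for all $v$ and settle on one branch of static black holes. Precisely, we assume that
$$
M_f=\mathcal M(r_f)\tag{20}
$$
for a single continuous increasing function $\mathcal M$. Along a static branch, monotonicity is the first law $dM=\kappa r_h\,dr_h$. The simulations of [13] end on the nodeless branch, which supports the assumption, but we do not prove it.

**Theorem 4.** *Under this assumption, $M_f[H_{A,B}]$ is continuous on $\mathcal C$. With $(A,B)$ given by (17),*
$$
\sup_{\theta_0}\big|M_f(p,\theta_0)-M_f[H_{A,B}]\big|\to0\qquad(p\to0).\tag{21}
$$

*Proof.* Consider a sequence of these solutions that converges in $X_2$ on bounded time intervals. Since $N<0$ is an open condition, $r_f$ is lower semicontinuous. We show that $M_f$ is upper semicontinuous.

The constraint $2m'=r^2N|\Phi'|^2+q$ gives $0<m\le M$ outside the outermost zero of $N$. For $r\ge4M$ it also gives $\int_r^\infty r^2|\Phi'|^2dr\le4M$. In that region, therefore,
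$$|\Phi|\le2\sqrt{M/r},\qquad \sigma\ge e^{-1},\qquad \mathcal U=O(r^{-3}),$$
with constants that depend only on $M$, $Q$ and $\alpha$.

Let $\partial_+=\partial_v+\frac b2\partial_r$ be the derivative along outgoing rays. Equation (12) reads $(\partial_+\Psi)'=\mathcal U\Psi/2$, and integration from infinity gives $\partial_+\Psi=O(r^{-3/2})$. So $\Psi$ changes by a bounded amount along the ray from any point $(v,R)$ with $R\ge4M$. On that ray, (13) gives
$$
0\le\partial_+m=\frac{|\partial_+\Psi-b\Phi/2|^2}{\sigma}+\frac{bq}4\le C\,\frac{1+|\Psi(v,R)|^2}{r^2}.
$$
The Bondi mass of the ray is thus at most $m(v,R)+C(1+|\Psi(v,R)|^2)/R$. This bound tends to the Bondi mass as the starting point moves out along the ray. Hence
$$
M_f=\inf_{v,\;R\ge4M}\left[m(v,R)+C\,\frac{1+|\Psi(v,R)|^2}{R}\right].
$$
This is an infimum of continuous functionals, so it is upper semicontinuous.

By (20), $M_f$ is also lower semicontinuous, and hence continuous. Theorem 3 and the compactness of $\mathcal C$ now give (21). ∎

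For each $p$, the map $\theta_0\mapsto(A,B)$ covers $\mathcal C$. The energy band therefore converges to the interval $\{M_f[H_{A,B}]\}$, which does not depend on the profile of the perturbation. For every fixed $\theta_0\neq0,\pi$, however, the final mass tends to the same value $M_*=M_f[H_{0,\pm a}]$. The phases whose final mass differs from $M_*$ by more than a given amount have measure $O(p^\nu)$.

## VI. Conclusions

An $n$-node scalarized black hole has $2n$ spherical instabilities, divided equally between the amplitude and Goldstone sectors. For $\alpha\ge80n(n+1)$ the fastest is a Goldstone mode, and its nonlinear continuation is the dominant accretion channel. The exponent $\nu=\lambda_2/\lambda_1-1$ controls how rare the other channels are. Simulations could test this by checking that runs with different amplitudes agree when compared at equal $p^{-\nu}\sin\theta_0$.

Several questions remain open. Our condition on $\alpha$ is sufficient, and we have not determined the ordering of the rates outside it. Theorem 4 depends on the relaxation assumption (20). That the band has nonzero width, with edges at $\theta_0=0$ and $\pi$, remains a numerical finding of [13]. Nonspherical perturbations and rotation are not covered.

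## Appendix A: Static backgrounds and mode counting

*Existence and uniqueness.* Given $\psi_h=\sqrt\alpha\,\phi_h$, the horizon-regular solution of $\dot P=-w\psi$, $\alpha\dot V=w$ has convergent expansions of $\psi$ and $U-\tau$ in powers of $e^{2\tau}$. It is unique up to a translation of $\tau$ and a shift of $U$, the latter absorbed in $Q$.

Since $d(Ee^{-2U})/d\tau=2VP^2e^{-2U}$, the quantity $Ee^{-2U}$ increases from $\alpha Q^2e^{-\psi_h^2}$. It is bounded by $\alpha Q^2e^{-\psi^2}$. It therefore has a positive limit, and $|\psi|\le\psi_h$. Because $\dot V\ge V^2-1$, the solution blows up at a finite $\tau_b$, where $U,V\to\infty$.

Suppose that $\psi$ had finitely many zeros. It would be eventually monotonic, and hence convergent. Then $(d\psi/dU)^2=(w-E)/V^2$ has a limit, which must vanish because $\psi$ is bounded. It follows that $\dot V/V^2\to1$ and $w\sim\alpha/(\tau_b-\tau)^2$. For $\alpha>1/4$, comparison with Euler's equation forces infinitely many zeros, a contradiction.

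Now place $\tau=0$ at the $(n+1)$th zero, normalize $U(0)=0$, and define $r$ by (4). If $V(0)=\coth\tau_1$, then $\dot V\ge V^2-1$ gives $V\le\coth(|\tau|+\tau_1)$. Thus $\dot r/r$ is bounded below by a positive multiple of $e^{2\tau}$. So $r$ is monotonic and the horizon is nondegenerate. This is the required black hole, and no freedom remains.

*Upper bound on the index.* Put
$$u=kP,\qquad Z=kP^2,\qquad c=\dot u+Vu,\qquad D=(Z-V)/\alpha-k .$$
Equations (4) and (6) give
$$
\begin{gathered}
\dot k=kZ-\alpha^{-1}-2kV,\qquad c=-kw\psi+(kZ-\alpha^{-1}-kV)P,\\
\dot Z=Z^2-2VZ-P^2/\alpha-2uw\psi,\qquad \mathcal V_1=-w+2w\psi^2+2\dot Z .
\end{gathered}
$$
Substitution and one further differentiation yield
$$
\begin{aligned}
2cP&=\dot Z+Z^2-P^2/\alpha,\\
\dot c+Vc&=u\mathcal V_1+2w\psi/\alpha+(k-Z/\alpha)P,\\
\dot D+(2V-Z)D&=(VZ-V^2-2uw\psi)/\alpha-2w/\alpha^2 .
\end{aligned}\tag{A1}
$$

For $\xi\in C_c^\infty(-\infty,0)$, let $Y$ solve $\dot Y=(V-Z)Y-P\xi$ and vanish near $\tau=0$. Set $\hat\xi=\xi+uY$. Then $\dot Y=VY-P\hat\xi$ and $\dot\xi=\dot{\hat\xi}+Z\hat\xi-cY$. Comparing the coefficients of $\hat\xi^2$, $\hat\xi Y$ and $Y^2$ by means of (A1), we obtain
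$$
\begin{aligned}
\dot\xi^2+\mathcal V_1\xi^2={}&\dot{\hat\xi}^{\,2}-w\hat\xi^2+\frac{\dot Y^2}{\alpha}+2w\Big(\psi\hat\xi+\frac Y\alpha\Big)^2\\
&+\frac d{d\tau}\Big[Z\hat\xi^2-2c\hat\xi Y+(uc+D)Y^2\Big].
\end{aligned}\tag{A2}
$$
Near the horizon, $Y\propto\sqrt N=O(e^\tau)$ and $u,c,Z,V$ are bounded. So $\hat\xi$ is an admissible test function, and the total derivative integrates to $\lim_{\tau\to-\infty}kY^2\ge0$. Hence $\mathcal E_1[\xi]\ge\mathcal E_2[\hat\xi]$. If $\hat\xi=0$, then $\dot Y=VY$, so $Y=0$ and $\xi=0$. The map is therefore injective.

## Appendix B: Comparison of the growth rates

Assume $n\ge1$ and $\alpha\ge80n(n+1)$, and set $\bar\varepsilon=0.085$. We first bound the background uniformly in $\phi_h$.

**Lemma.** *Throughout the exterior:*

*(i) $4P^2\le E(E\Theta^2+P^2)$, and $E\ge4$ from the first node onward;*

*(ii) $\varepsilon P^2\le\bar\varepsilon\,(E\Theta^2+P^2)$;*

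*(iii) $k|P|\le\frac12(1+|\psi|)$, and $k|P|\le\frac12$ wherever $\psi P\ge0$.*

*Proof.* (i) Before the first node, $y=-P/\psi$ obeys $\dot y=w+y^2$, so
$$dy/dE\le\tfrac12(1+y^2/E).$$
The function $\bar y=E/\sqrt{4-E}$ satisfies the reverse inequality, because $4-E/2\ge2\sqrt{4-E}$. Both functions are $O(E)$ at the horizon, so Gronwall's lemma gives $y\le\bar y$. Thus no node occurs while $E<4$, and there $(4-E)P^2\le E^2\psi^2\le E^2\Theta^2$. For $E\ge4$ the inequality is trivial.

(ii) Fix a point $\tau_0$ with $E\ge4$, and write $V=\cosh z_0$ and $\Gamma=\cosh\zeta$ there. Let $z$ solve $\dot z=\sinh z$ with $z(\tau_0)=z_0$. Since $\dot V\ge V^2-1$, we have $V\ge\cosh z$ and $w\ge\alpha\sinh^2z$ on $[\tau_0,0]$. Explicit integration gives
$$
\cosh z(0)=\left.\frac{V\coth|\tau|-1}{\coth|\tau|-V}\right|_{\tau_0}=\Gamma(\tau_0),
$$
so $z(0)=\zeta$. The function $\varphi=\psi\sqrt{\sinh z}$ satisfies
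$$
\frac{d^2\varphi}{dz^2}+\left[\frac{w+1/4}{\sinh^2z}-\frac14\right]\varphi=0,
$$
and the bracket exceeds $\omega^2=\alpha-1/4$. By Sturm comparison, a zero-free interval has length at most $\pi/\omega$ in $z$.

If $\tau_0$ precedes the first node, then $d\ln\varphi/dz\le\frac12\coth z_0$ there, with $\coth^2z_0\le1+\alpha/4$. The first node is then reached within a distance
$$
\frac1\omega\left(\frac\pi2+\arctan\frac{\coth z_0}{2\omega}\right)\le\frac1\omega\left(\frac\pi2+\frac14\sqrt{\frac{\alpha+4}{\alpha-1/4}}\right)<\frac{1.825}{\omega}.
$$
In all cases, therefore,
$$
\zeta-z_0\le\frac{n\pi+1.825}{\sqrt{80n(n+1)-1/4}}<0.394 .\tag{B1}
$$
After squaring, the last step follows from $2.54n^2+0.95n>3.38$.

By (7), $\varepsilon=\sinh^2\zeta/(\alpha\sinh^2z_0)$. Since $\alpha\ge160$,
$$
\sqrt\varepsilon\le\frac{\cosh0.394}{\sqrt{160}}+\sqrt{\frac1{160}+\frac14}\;\sinh0.394<0.291 .
$$
So $\varepsilon<\bar\varepsilon$ wherever $E\ge4$. Where $E<4$, the monotonicity of $\varepsilon E=\Gamma^2-1$ gives $\varepsilon\le4\bar\varepsilon/E$, and (i) completes the proof.

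(iii) Let $I=\int_{-\infty}^\tau w=\alpha(V-1)$. We have $P=-\int_{-\infty}^\tau w\psi$ and $P^2\le w$. The Cauchy-Schwarz inequality gives
$$
P^2\le I\int_{-\infty}^\tau w\psi^2=I\Big(\int_{-\infty}^\tau P^2-\psi P\Big)\le I(I-\psi P).
$$
Hence $|P|\le I(1+|\psi|)$, and $|P|\le I$ when $\psi P\ge0$. It remains to bound $kI=(\Gamma-V)/(V+1)$. For $E\ge4$, (B1) gives $kI\le e^{0.394}-1<\frac12$. For $E<4$, we have $kI\le\frac12(\sqrt{1+4\bar\varepsilon}-1)<\frac12$. ∎

*An integral identity.* Let $\xi$ be an unstable amplitude mode with rate $\lambda$. Equations (9) and (11) give
$$
\frac d{d\tau}\Big[F^2\xi\dot\xi-F(\dot F-2G)\xi^2\Big]=(F\dot\xi+2G\xi)^2+(\lambda^2r^4F^2-\mathcal I)\xi^2,
$$
where
$$
\mathcal I=F^2+(G+\Gamma F)^2+6G^2-2w(1+\varepsilon-2\Theta^2)F^2 .
$$
The differentiated expression vanishes at both ends of each cell. At turning points $F=0$, and at the horizon and at infinity $\xi$ decays. Thus
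$$
\int_{\rm cell}\mathcal I\,\xi^2\,d\tau>0 .\tag{B2}
$$
It now suffices to show that, on each cell, $\Delta$ is bounded below by a positive constant times $\mathcal I$.

*Structure of a cell.* The ratio $\Theta/P=\psi/P-k$ is negative wherever $\psi P\le0$. By (7), it has slope $1+\varepsilon$ at each of its zeros. In each of the first $n$ cells it tends to $+\infty$ at the outer end. It therefore has exactly one zero $\tau_*$ there, located beyond the node. In the last cell it is negative throughout, and we set $\tau_*=0$.

Call $\tau\le\tau_*$ the inner part of the cell and $\tau\ge\tau_*$ the outer part. Define $\rho=\varepsilon w/(\varepsilon w)(\tau_*)$. By (7),
$$-\ln\rho=2\int|\Theta|\,|d\psi|\ge0,$$
with the integral taken between $\tau$ and $\tau_*$.

On the outer part, (7) gives $d\Theta^2/d\tau\ge2\Theta P$, so $-\ln\rho\le\Theta^2$.

On the inner part we use (iii). Between the node and $\tau_*$ we have $|\Theta|\le\frac12-|\psi|$. Before the node we have $|\psi|\le|\Theta|\le\frac12+\frac32|\psi|$. Hence
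$$-\ln\rho\le\tfrac14+|\Theta|+\tfrac32\Theta^2\le0.35+4\Theta^2 .$$
Since $e^{-0.35}>0.7$, we conclude that
$$
\rho\ge1-\Theta^2\ \ \text{(outer)},\qquad \rho\ge0.7(1-4\Theta^2)\ \ \text{(inner)}.\tag{B3}
$$

*The pointwise bound.* Recall that $\Gamma^2\le1+\varepsilon w$ and $w=E+P^2$. On the outer part we use $(G+\Gamma F)^2\le2G^2+2\Gamma^2F^2$. On the inner part $FG\le0$, so $(G+\Gamma F)^2\le G^2+\Gamma^2F^2$. This gives
$$
\frac{\mathcal I}{\varepsilon w}\le
\begin{cases}
8w\Theta^2+(4\Theta^2-2+3/w)P^2&\text{(outer)},\\
7w\Theta^2+(4\Theta^2-2+2/w)P^2&\text{(inner)}.
\end{cases}
$$
By (i), $w\ge4$ in the first line, and $P^2/w\le\frac14(E\Theta^2+P^2)$ in the second. Therefore
$$
\mathcal I\le\varepsilon w\left[8E\Theta^2+12(\Theta^2-\beta)P^2\right],
$$
with $\beta=5/48$ on the outer part and $\beta=1/8$ on the inner part.

By (ii), $\Delta\ge(1-\bar\varepsilon)E\Theta^2+(\Theta^2-\bar\varepsilon)P^2$. Since $\rho\le1$, it follows that
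$$
\Delta-\frac{\mathcal I}{12(\varepsilon w)(\tau_*)}\ge\big(\tfrac13-\bar\varepsilon\big)E\Theta^2+\big[(1-\rho)\Theta^2+\rho\beta-\bar\varepsilon\big]P^2 .\tag{B4}
$$
If $\Theta^2\ge\bar\varepsilon$, the last bracket is nonnegative because $\beta>\bar\varepsilon$. If $\Theta^2<\bar\varepsilon$, the bracket increases with $\rho$, and we apply (B3):

- On the outer part it is at least $\frac5{48}(1-\bar\varepsilon)-\bar\varepsilon>0$.
- On the inner part it is at least $0.0025-0.05\,\Theta^2+2.8\,\Theta^4>0$.

The right side of (B4) is thus nonnegative. Combining this with (B2) and summing over the cells gives $\int\Delta\,\xi^2d\tau>0$, which proves Theorem 2.

## Appendix C: Nonlinear evolution

The idea that growing modes generate universal solutions is familiar from critical collapse [16]. To control the loss of a derivative, we combine a sharp linear estimate in a low norm with energy estimates in higher norms, as in [17].

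*Reduction.* The background extends analytically to $[r_0,r_h]$, with $b_0'>0$ there. We recover the fields from $h$ by setting $\Psi-\Psi_0=-\int_r^\infty h$ and integrating the first two equations of (2) inward from infinity.

For $j\ge1$, $X_j$ is an algebra, and $\int_r^\infty$ maps $X_j$ boundedly to $X_{j+1}$. Consequently, $\Psi-\Psi_0$ and $\sigma-\sigma_0$ are smooth functions of $h\in X_j$ with values in $X_{j+1}$. Likewise $b-b_0$ is smooth with values in $X_{j+2}$. Equation (12) becomes
$$
2\partial_vh+(bh)'=\mathcal S(h),\qquad \mathcal S=\mathcal U\Psi-\mathcal U_0\Psi_0-\big((b-b_0)\Psi_0'\big)' .\tag{C1}
$$
The map $\mathcal S:X_j\to X_{j+1}$ is smooth and vanishes at $h=0$. It commutes with complex conjugation, which leaves $b$ unchanged.

*Transport estimate.* Differentiate (C1) $l$ times and pair the result with $\varrho\,\partial_r^lh^*$, where $\varrho(r)>0$ is a weight. The boundary term at $r_0$ is nonpositive because $b(r_0)<0$. The top-order contribution to $\partial_v\int\varrho|\partial_r^lh|^2dr$ is
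$$
\frac12\int\varrho\,\big[b\varrho'/\varrho-(2l+1)b'\big]\,|\partial_r^lh|^2dr .
$$
We have $b_0\le1$, and $b_0'>0$ except on a compact subset of $r>r_h$. Choose $\varrho'/\varrho\le2\mu$ to vanish near and inside the horizon, to be large and negative on that compact set, and to equal $2\mu$ at large $r$. The bracket is then at most $2\mu$ for $b=b_0$.

Sum over $l\le j$ with rapidly decreasing coefficients, so as to absorb the lower-order terms. For $j\le3$ and $b-b_0$ small in $X_4$, this gives
$$
\|h(v)\|_j\le Ce^{\mu(v-v_0)}\|h(v_0)\|_j+C\int_{v_0}^ve^{\mu(v-v')}\|\mathcal S\|_j\,dv' \tag{C2}
$$
for any source $\mathcal S$.

Without smallness, (C2) holds with a larger exponent, controlled by $\|b-b_0\|_4$ and hence by $\|h\|_2$. The usual iteration then gives local existence in $X_3$. For data bounded in $X_3$, it also gives continuous dependence in $X_2$ on bounded time intervals. The condition $b(r_0)<0$ persists by (13).

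*Linear evolution.* The linearized constraints again give $\delta m=r^2N\phi'\,\mathrm{Re}\,\delta\Phi$. In sector $i$, the linearization of (C1) is
$$
2\partial_vh+(b_0h)'=\Big(\frac{b_0'}r+\frac{\mathcal V_i}{r^4b_0}\Big)\delta\Psi,\qquad \delta\Psi=-\int_r^\infty h .\tag{C3}
$$
The coefficient on the right is smooth across the horizon and is $O(r^{-3})$. The right side is therefore a compact operator on $X_1$.

We use the following standard result [18]. Suppose a strongly continuous semigroup is $O(e^{\mu v})$ and its generator is perturbed by a compact operator. For any $\mu'>\mu$, the new spectrum in $\mathrm{Re}\,\lambda\ge\mu'$ consists of finitely many eigenvalues of finite algebraic multiplicity. The new semigroup is $O(e^{\mu'v})$ on the complementary invariant subspace.

To identify these eigenvalues, note that the Frobenius exponents of $\delta\Psi$ at $r_h$ are $0$ and $-\lambda/\kappa$. An eigenfunction is therefore smooth, with $\delta\Psi(r_h)\ne0$, and is determined by its exterior values. Since $v=t+x$, the function $\xi=e^{\lambda x}\delta\Psi/r$ solves (9). It decays at the horizon, and $\delta\Psi\to0$ excludes the growing solution at infinity. Thus $\xi$ is a bound state. Conversely, each bound state with $\lambda>\mu$ gives an eigenfunction that lies in every $X_j$.

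A Jordan block would give a function $\tilde\xi$ with
$$(-\partial_\tau^2+\mathcal V_i+\lambda^2r^4)\tilde\xi=-2\lambda r^4\xi,$$
whose Wronskian with $\xi$ vanishes at both ends. Pairing with $\xi$ rules this out. Hence $\lambda_i$ is a simple, isolated, leading eigenvalue in its sector, which proves (15).

*Nonlinear estimates.* Write (C1) as $\partial_vh=\mathcal Ah+\mathcal N(h)$, where $\mathcal A$ generates (C3). The map $\mathcal N:X_2\to X_1$ is smooth and at least quadratic. For $v\le0$, define
$$
[h]_j(v)=e^{-\lambda_1v}\|\mathrm{Re}\,h(v)\|_j+e^{-\lambda_2v}\|\mathrm{Im}\,h(v)\|_j .
$$
Since $\lambda_2>\lambda_1$, we have $\|h\|_j\le e^{\lambda_1v}[h]_j$.

Let $h$ and $\tilde h$ be solutions starting at $v_0<0$, with $[h]_3,[\tilde h]_3\le\eta$ small, and put $d=h-\tilde h$. Because $\mathrm{Im}\,\mathcal N$ vanishes on real fields,
$$
\|\mathrm{Im}(\mathcal N(h)-\mathcal N(\tilde h))\|_1\le C\big(\|h\|_2\|\mathrm{Im}\,d\|_2+\|\mathrm{Im}\,\tilde h\|_2\|d\|_2\big).
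$$
Together with the quadratic bound on the real part, this gives
$$[\mathcal N(h)-\mathcal N(\tilde h)]_1\le C\eta\, e^{\lambda_1v}[d]_2 .$$

The difference also solves
$$2\partial_vd+(bd)'=\mathcal S(h)-\mathcal S(\tilde h)-\big((b-\tilde b)\tilde h\big)' .$$
By the same parity argument, the right side has $[\,\cdot\,]_2\le C[d]_1$. Duhamel's formula and (C2), with $\mu<\lambda_1$, now yield
$$
\begin{aligned}
{}[d]_1(v)&\le C[d]_1(v_0)+C\eta\int_{v_0}^ve^{\lambda_1v'}[d]_2\,dv',\\
[d]_2(v)&\le C[d]_2(v_0)+C\sup[d]_1,\\
[h]_3(v)&\le C[h]_3(v_0)+C\sup[h]_2 ,
\end{aligned}
$$
where the suprema are over $[v_0,v]$. For small $\eta$, the first two inequalities close. Taking $\tilde h=0$ then closes the third, so that
$$
[d]_2(v)\le C[d]_2(v_0),\qquad [h]_3(v)\le C[h]_3(v_0),\tag{C4}
$$
with $C$ independent of $v_0$. By continuity, solutions with sufficiently small $[h]_3(v_0)$ exist up to $v=0$ and obey (C4).

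*Proof of Theorem 3.* Fix $(A,B)\in\mathcal C$. Let $h^T$ be the solution with data
$$
h^T(-T)=\Big(\frac A{\gamma_1}e^{-\lambda_1T}+i\frac B{\gamma_2}e^{-\lambda_2T}\Big)(r\chi)' .
$$
When (17) holds, this is the solution with data (14), shifted in time. Since $[h^T]_3(-T)\le Ca$, it exists up to $v=0$ with $[h^T]_3\le Ca$.

Put $L=Ae^{\lambda_1v}h_1+iBe^{\lambda_2v}h_2$. Duhamel's formula and (15) give
$$
[h^T-L]_1(v)\le C\big(e^{\lambda_1v}+e^{-\varsigma(v+T)}\big).\tag{C5}
$$
By interpolation with the $X_3$ bound, $[h^T-L]_2$ is at most a constant times the square root of the right side. For $T'\ge T$, apply (C4) from $v_0=-T/2$. The result is
$$
[h^{T'}-h^T]_2(v)\le Ce^{-\varsigma T/4},\qquad -T/2\le v\le0 .\tag{C6}
$$

Thus $h^T$ converges as $T\to\infty$ to a solution $H_{A,B}$ with $[H_{A,B}]_3\le Ca$. By (C5), it satisfies (16) in $X_2$. Letting $v_0\to-\infty$ in (C4) shows that such a solution is unique and is Lipschitz in $(A,B)$. Uniqueness gives both the independence of $\chi$ and the mirror relation. This proves (a).

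Equation (17) implies $a\le Cpe^{\lambda_2T}$. Letting $T'\to\infty$ in (C6) then gives (b).

For (c), evaluate (13) at $r=r_h$ on $H_{A,B}$. It is a linear equation for $N$ with an integrable coefficient and a nonpositive source, and $N\to0$ as $v\to-\infty$. The source is not identically zero, by (16) and because the modes have $\delta\Psi(r_h)\ne0$. Hence $N(0,r_h)<0$. By compactness of $\mathcal C$, there is an $r_1>r_h$ at which $N(0,r_1)$ is negative uniformly in $(A,B)$. Together with (18), this proves (c). ∎

## References

[1] B. P. Abbott et al., Phys. Rev. Lett. **116**, 061102 (2016).

[2] Event Horizon Telescope Collaboration, Astrophys. J. Lett. **875**, L1 (2019).

[3] T. Damour and G. Esposito-Farèse, Phys. Rev. Lett. **70**, 2220 (1993).

[4] D. D. Doneva and S. S. Yazadjiev, Phys. Rev. Lett. **120**, 131103 (2018); H. O. Silva et al., Phys. Rev. Lett. **120**, 131104 (2018).

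[5] C. A. R. Herdeiro, E. Radu, N. Sanchis-Gual and J. A. Font, Phys. Rev. Lett. **121**, 101102 (2018).

[6] Y. S. Myung and D.-C. Zou, arXiv:1812.03604.

[7] P. Bosch, S. R. Green, L. Lehner and H. Roussille, arXiv:1912.05598.

[8] C.-Y. Zhang, Q. Chen, Y. Liu, W.-K. Luo, Y. Tian and B. Wang, arXiv:2112.07455.

[9] L. Cheng, G. Guo, P. Wang and H. Yang, arXiv:2604.25223.

[10] L. Zhao, Y.-Y. Wu, P.-C. Li and C.-Y. Zhang, arXiv:2612.39389.

[11] W.-T. Fu, M.-F. Ji, Y.-S. Zhou and L.-M. Cao, arXiv:2612.07079.

[12] B. Latosh and M. Park, arXiv:2305.19814; Y.-H. Hyun, B. Latosh and M. Park, arXiv:2405.08769.

[13] S. Garcia-Saenz, G. Guo, P. Wang and X. Wang, *Black hole accretion of scalar clouds with spontaneous symmetry breaking*, arXiv:2409.13184.

[14] S. Ferrara, G. W. Gibbons and R. Kallosh, Nucl. Phys. B **500**, 75 (1997).

[15] D. Christodoulou, Commun. Math. Phys. **105**, 337 (1986).

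[16] C. Gundlach and J. M. Martín-García, Living Rev. Relativ. **10**, 5 (2007).

[17] Y. Guo, C. Hallstrom and D. Spirn, Commun. Math. Phys. **270**, 635 (2007).

[18] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000), Secs. IV.2 and V.3.
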